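\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathcal{R}}
\newcommand{\out}{\mathit{out}}
\newcommand{\w}{\mathbf{a}}
\newcommand{\ins}[1]{\textsf{#1}}

\title{Sticky Rules: No Telling When the Chase Stops\\[1ex]
\large Termination of the restricted chase on a given database is $\Pi^1_1$-complete\\
even without joins, but decidable for sticky rules with one head atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sticky existential rules count among the tame classes of database theory: query
answering reduces to first-order evaluation, and several of their termination
problems are known to be decidable. This paper shows that the tameness does not
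extend to the restricted chase in general. We present a fixed set of rules, in
whose bodies no variable occurs twice, for which termination on a given database
is $\Pi^1_1$-complete, and thus as hard as for arbitrary rules. Termination on
all source databases of a data exchange setting is $\Pi^1_1$-complete for such
rules too. Heads with several atoms are to blame: for sticky rules with one head
atom we prove termination on a given database decidable.

An infinite derivation refutes termination only if it is fair. To obtain fair
derivations we carry over to the chase an argument by which van Glabbeek and
H\"ofner complete runs of Petri nets. This yields a fairness theorem for rules
with arbitrary bodies and heads.
\end{abstract}

\part{Motivation \& Discussion}

\section{Background}

The chase is the standard procedure for making a database comply with a set of
existential rules, also known as tuple-generating dependencies. It looks for a
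rule whose body matches the data and adds the atoms required by its head,
inventing elements where the head is existentially quantified. The
\emph{restricted} chase does so only if the head is not yet satisfied. When it
stops, it has computed a universal model, on which data exchange and query
answering can be based \cite{FKMP05,DNR08}. Whether it stops is undecidable
\cite{DNR08,GM14}. In fact, Carral, Gerlach, Larroque \& Thomazo \cite{CGLT25}
showed this problem to be $\Pi^1_1$-complete.

One may expect that the syntactic restrictions that make query answering
decidable do the same for termination, and the record supports this. Termination
of the oblivious chase on all databases is decidable for guarded rules
\cite{CGP15} and for sticky rules \cite{CP19}. For the restricted chase it is
decidable for linear \cite{LMTU19}, guarded and sticky \cite{GMP20} rules with a
single head atom, and for linear rules with arbitrary heads \cite{GLMO25}.
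Larroque \& Mani\`ere \cite{LM26} recently showed that decidable query answering
does not by itself imply decidable termination, using a class constructed for
that purpose.

Among the standard classes, sticky rules \cite{CGP12} look particularly safe.
They restrict the use of joins so severely that every conjunctive query can be
answered by evaluating a first-order formula on the original database.
Nevertheless, as soon as heads may have several atoms, the termination of their
restricted chase has resisted analysis. Gogacz, Marcinkowski \& Pieris
\cite{GMP20} single out this case as an open problem.

\section{Fairness in the Chase}\label{sec:fairness}

An instance of a rule whose body is present and whose head is not satisfied is
called an \emph{active trigger}. A derivation is \emph{fair} if no trigger stays
active forever, and termination means that all fair derivations are finite.
Since a satisfied trigger never becomes active again, fairness merely excludes
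runs in which something remains enabled and is never interfered with. In
concurrency theory such an assumption is called \emph{justness}.

Van Glabbeek \& H\"ofner \cite{GH15}, strengthening results of Vogler
\cite{Vo02} and of Kindler \& Walter \cite{KW97}, proved that under justness no
Petri net implements a fair scheduler. Their key observation concerns an enabled
transition whose tokens are not touched by the rest of a run. It can be inserted
arbitrarily late, leaving the rest of the run intact. By repeating such
insertions and passing to the limit, they \emph{embellish} every infinite run
into a just one.

In the chase an insertion need not be harmless, for the new atoms may satisfy
triggers that were to be fired later. For single-head rules the damage can be
contained, and any infinite derivation gives rise to a fair one \cite{GMP20}.
With two head atoms this fails.

\begin{example}[from \cite{GLMO25}]\label{ex:brake}
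Consider the database $\{R(a,b,b)\}$ and the rules
\[
R(x,u,u)\to\exists y.\ R(x,y,u)\wedge R(y,u,u)
\qquad\text{and}\qquad
R(x,u,u)\to R(u,u,u)\,.
\]
The first rule can be fired forever. However, a fair derivation must at some
point add $R(b,b,b)$. From then on all triggers are satisfied, by taking $y:=b$.
\end{example}

In this example the inserted atom concerns an element, $b$, on which infinitely
many later steps depend. We will see that such elements are the obstacle to
embellishment.

\section{One Database versus All Databases}\label{sec:versions}

Given a set of rules, one can ask whether the restricted chase terminates
\begin{enumerate}
\item[(1)] on a given database,
\item[(2)] on all databases over a given set of source predicates, as in data
  exchange, or
\item[(3)] on all databases, including those that populate auxiliary predicates.
\end{enumerate}
To our knowledge, all three questions were open for sticky rules, and the first
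also for single-head sticky rules. This paper settles (1), for one as well as
for several head atoms, and it settles (2) for several head atoms. It does not
settle (3), which is the version stated in \cite{GMP20}. Section~\ref{sec:end}
explains why our reduction does not apply there.

\section{Our Contributions}

We show that (1) and (2) are $\Pi^1_1$-complete for sticky rules. This holds
already for \emph{join-free} rules, whose bodies are plain Cartesian products of
at most two atoms. For (1) the rule set can moreover be fixed. Hence the lower
bound that \cite{CGLT25} gives for (1) survives the removal of all joins from
the bodies. In contrast, (1) is decidable for single-head sticky rules.

The lower bound simulates a machine with a queue. A rule without joins cannot
ask for the next cell of the queue; it can only pick some cell. The restricted
chase, however, evaluates a join whenever it tests whether a head is satisfied,
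and we use this test to veto wrong picks. To recognise these, the simulation
records explicitly, for any two positions in the queue, that they differ.

A fair derivation must also act on all the wrong picks, and this eventually
corrupts the records. We therefore construct only the intended derivation, which
is unfair, and then embellish it. To this end we prove that an infinite
derivation of \emph{any} rule set can be embellished into a fair one, provided
that the elements it uses infinitely often are database elements about which
nothing relevant remains to be derived.

The scheme of inserting one step at a time and taking a limit is that of
\cite[Lemmas 1--3]{GH15}. Related insertion arguments occur in \cite{GMP20} for
single-head rules and in \cite{GLMO25} for linear rules. Our reduction uses the
\emph{emergency brake} of Kr\"otzsch, Marx \& Rudolph \cite{KMR19}, renews it to
express recurrence as in \cite{CGLT25}, and includes Marnette's critical
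instance \cite{Ma09} in the database. The decidability proof adapts the
\emph{caterpillars} of \cite{GMP20} to a setting where their legs cannot be
supplied by choosing the database.

\section{Overview}

Part II formalises our claims. Section~\ref{sec:chase} defines the chase,
Section~\ref{sec:main} states the results on termination, and
Section~\ref{sec:criterion} states the fairness theorem.

Part III contains the proofs. The fairness theorem is proven in
Section~\ref{sec:embellish}. Section~\ref{sec:queue} translates queue machines
into join-free rules, and Section~\ref{sec:undecidable} derives the lower
bounds. Section~\ref{sec:single} deals with single-head rules, and
Section~\ref{sec:end} concludes.

\part{Formalisation}

\section{Rules and the Restricted Chase}\label{sec:chase}

We assume countably infinite supplies of \emph{variables} and \emph{elements}.
Elements cover both constants and nulls; as our rules mention no constants,
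nothing depends on the distinction. An \emph{instance} is a set of atoms over
elements, and a \emph{database} is a finite instance.

A \emph{rule} has the form $\varphi\to\exists\bar y.\,\psi$. Its \emph{body}
$\varphi$ and its \emph{head} $\psi$ are nonempty finite conjunctions of atoms
over variables, treated as sets, and $\bar y$ lists the variables of $\psi$ that
do not occur in $\varphi$. The other variables of $\psi$ form the
\emph{frontier}. A rule is \emph{single-head} if $\psi$ is one atom. Rule sets
$\R$ are always finite.

A \emph{trigger} is a rule together with a map $h$ from its body variables to
elements. It \emph{uses} the elements $h(x)$ with $x$ in the frontier. In an
instance $I$ the trigger is
\begin{itemize}
\item \emph{loaded} if $h(\varphi)\subseteq I$,
\item \emph{satisfied} if $g(\psi)\subseteq I$ for some $g$ that agrees with $h$
  on the frontier, and
\item \emph{active} if it is loaded and not satisfied.
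\end{itemize}
A \emph{step} $s$ consists of a trigger and an \emph{output} $\out(s)$. The
output is obtained from $\psi$ by applying $h$ and replacing $\bar y$ by
distinct elements, the \emph{nulls} created by $s$.

\begin{definition}
A \emph{derivation} from a database $D$ is a finite or infinite sequence
$\delta=s_1s_2\dots$ of steps such that, with $I_0:=D$ and
$I_k:=I_{k-1}\cup\out(s_k)$, the trigger of $s_k$ is active in $I_{k-1}$ and the
nulls of $s_k$ do not occur in $I_{k-1}$. Its \emph{result} is
$I_\delta:=\bigcup_k I_k$.

A trigger is \emph{continuously active} on $\delta$ if it is active in all $I_k$
from some $k$ onwards. A derivation is \emph{fair} if no trigger is continuously
active on it. The rule set \emph{terminates} on $D$ if there is no infinite fair
derivation from $D$.
\end{definition}

Being loaded and being satisfied are both preserved when atoms are added. Hence
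a trigger is continuously active on $\delta$ iff it is active in $I_\delta$.

\begin{definition}[\cite{CGP12}]\label{df:sticky}
The \emph{marked} body variables of a rule set are defined inductively. A body
variable $x$ of a rule is marked if that rule has a head atom $R(\bar t)$ such
that
\begin{itemize}
\item $x$ does not occur in $\bar t$, or
\item some rule has a body atom $R(\bar t')$ with marked variables at all
  positions at which $x$ occurs in $\bar t$.
\end{itemize}
The rule set is \emph{sticky} if no marked variable occurs twice in a body.
\end{definition}

A rule is \emph{join-free} if no variable at all occurs twice in its body. Sets
of join-free rules are sticky, also under variants of
Definition~\ref{df:sticky} that mark more variables.

\section{Termination for Sticky Rules---Formalisation}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
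There is a set $\R$ of join-free rules, each with at most two body atoms, such
that
\begin{enumerate}
\item the set of databases on which $\R$ terminates is $\Pi^1_1$-complete, and
\item the set of databases from which $\R$ has no infinite derivation, fair or
  not, is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

So fairness accounts for the degree of undecidability, but the problem is
undecidable without it. Next, call a predicate a \emph{source predicate} of a
rule set if it occurs in a body but in no head.

\begin{theorem}\label{thm:source}
It is $\Pi^1_1$-complete whether a given set of join-free rules terminates on
all databases over its source predicates.
\end{theorem}

The upper bounds in these theorems hold for arbitrary rules. Thus Problems (1)
and (2) of Section~\ref{sec:versions} are $\Pi^1_1$-complete for sticky rules.
In Theorem~\ref{thm:main}, heads with several atoms cannot be avoided.

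\begin{theorem}\label{thm:single}
It is decidable whether a given sticky set of single-head rules terminates on a
given database.
\end{theorem}

\section{A Criterion for Ignoring Fairness}\label{sec:criterion}

Fix an arbitrary rule set and a set $H$ of elements. An \emph{$H$-query} is
obtained from a subset of the head of a rule by substituting elements of $H$ for
some of its variables. It \emph{holds} in an instance if its remaining variables
can be mapped to elements so that all its atoms belong to that instance.

\begin{definition}
A database $D$ is \emph{$H$-saturated} if each $H$-query that holds in the
result of some derivation from $D$ already holds in $D$. A derivation is
\emph{$H$-local} if each element outside $H$ is used by only finitely many of
its steps. A derivation $\delta'$ \emph{embellishes} $\delta$ if both start from
the same database and $\delta$ is a subsequence of $\delta'$.
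\end{definition}

\begin{theorem}\label{thm:fair}
Let $D$ be $H$-saturated, for a set $H$ of elements of $D$. Then, up to a
renaming of its nulls, each infinite $H$-local derivation from $D$ is
embellished by a fair derivation.
\end{theorem}

Neither hypothesis can be dropped. The infinite derivation of
Example~\ref{ex:brake} is $\{b\}$-local, but its database is not
$\{b\}$-saturated. Adding $R(c,c,c)$ makes the database $\emptyset$-saturated,
but the derivation is not $\emptyset$-local. In both cases all fair derivations
are finite.

\part{Proofs}

\section{Embellishing Derivations into Fair Derivations}\label{sec:embellish}

In this section $D$ and $H$ are as in Theorem~\ref{thm:fair}. For
$\delta=s_1s_2\dots$ and a step $s$, write $\delta\oplus_k s$ for the sequence
$s_1\dots s_k\,s\,s_{k+1}\dots$

\begin{lemma}\label{lem:insert}
Let $\delta$ be an infinite $H$-local derivation from $D$. Let $s$ be a step
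whose trigger is continuously active on $\delta$ and whose nulls do not occur in
$I_\delta$. Then $\delta\oplus_k s$ is an $H$-local derivation for all
sufficiently large $k$.
\end{lemma}

\begin{proof}
Let $G$ be the graph on the elements outside $H$ in which two elements are
adjacent if they occur together in an atom of $I_\delta\cup\out(s)$. The output
of a step contains only elements that the step uses or creates. So, by
$H$-locality, an element outside $H$ occurs in finitely many of these atoms, and
all degrees in $G$ are finite.

Let $\ell$ bound the number of atoms in a head. Let $N$ be the set of vertices
of $G$ within distance $\ell$ of a vertex that occurs in $\out(s)$. This set is
finite. Take $k$ so large that the trigger of $s$ is active in $I_i$ for all
$i\geq k$, and no step $s_i$ with $i>k$ uses an element of $N$.

Clearly $s$ can be fired in $I_k$. For $i>k$, the trigger of $s_i$ is loaded in
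$I':=I_{i-1}\cup\out(s)$, and the nulls of $s_i$ do not occur in $I'$. It
remains to show that this trigger is not satisfied in $I'$.

Suppose that it is, through a map $g$. Call an existential variable of its head
\emph{inner} if $g$ maps it outside $H$. Partition the head into \emph{pieces},
the classes of the least equivalence that relates atoms sharing an inner
variable. For a piece $P$, obtain $q_P$ from $P$ by replacing each variable $x$
that is not inner by $g(x)$. We claim that $q_P$ holds in $I_{i-1}$.
\begin{itemize}
\item Suppose $g$ maps all frontier variables of $P$ into $H$. Then $q_P$ is an
  $H$-query that holds in $I'$. Now $I'$ is the result of the derivation
  $s_1\dots s_{i-1}s$. By saturation, $q_P$ holds in $D\subseteq I_{i-1}$.
\item Otherwise $g(P)$ contains an element $d\notin H$ that is used by $s_i$.
  The atoms of $P$ are connected through inner variables, so each atom of $g(P)$
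  contains a vertex of $G$ within distance $\ell$ of $d$. As $d\notin N$, none
  of these atoms lies in $\out(s)$. Hence $g(P)\subseteq I_{i-1}$.
\end{itemize}
Distinct pieces share no inner variable. So the matches of the $q_P$, together
with the values of $g$ on the other variables, show that the trigger of $s_i$ is
satisfied in $I_{i-1}$. This contradicts that $\delta$ is a derivation.

Finally, adding one step does not affect $H$-locality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $\delta_0$ be the given derivation, renamed so that infinitely many elements
do not occur in it. Let $\pi_1,\pi_2,\dots$ list all triggers, each infinitely
often. We define $H$-local derivations $\delta_j$ for $j\geq1$. If $\pi_j$ is
not continuously active on $\delta_{j-1}$, let $\delta_j:=\delta_{j-1}$.
Otherwise let $\delta_j:=\delta_{j-1}\oplus_k s$, where $s$ is a step for
$\pi_j$ with new nulls, and $k\geq 2j$ is large enough for
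Lemma~\ref{lem:insert}.

All $\delta_l$ with $l\geq j-1$ agree on their first $2j$ steps. Hence the
sequence has a limit $\delta_\infty$. This is a derivation, because each of its
finite prefixes is one. The $n^{\rm th}$ step of $\delta_j$ occurs in $\delta_l$,
for $l\geq j$, at a position $\leq n+l$. For $l\geq n$ this position is at most
$2l$, and no longer changes. So $\delta_\infty$ embellishes each $\delta_j$, and
$I_{\delta_j}\subseteq I_{\delta_\infty}$.

Suppose a trigger $\pi$ is active in $I_{\delta_\infty}$. It is loaded after the
first $n$ steps of $\delta_\infty$, for some $n$. Choose $j\geq n$ with
$\pi_j=\pi$. Then $\delta_{j-1}$ starts with the same $n$ steps, so $\pi$ is
loaded in $I_{\delta_{j-1}}$. It is not satisfied there, since it is not
satisfied in $I_{\delta_\infty}$. Thus $\pi$ is fired in $\delta_j$, and hence
satisfied in $I_{\delta_\infty}$, a contradiction. So $\delta_\infty$ is fair.
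\end{proof}

\section{Queue Machines as Join-Free Rules}\label{sec:queue}

A \emph{queue machine} has a finite set $Q$ of states, an initial state $q_0$, a
finite alphabet $\Gamma$, and a finite set $\Delta$ of transitions. Its
configurations are pairs $(q,\w)\in Q\times\Gamma^*$. A \emph{reading}
transition $(q,?a,q')$ leads from $(q,a\w)$ to $(q',\w)$, and a \emph{writing}
transition $(q,!a,q')$ leads from $(q,\w)$ to $(q',\w a)$. Some reading
transitions are designated as \emph{accepting}. A run \emph{on $\w$} starts in
$(q_0,\w)$. It is \emph{recurrent} if it takes accepting transitions infinitely
often.

\begin{lemma}\label{lem:machine}
There is a queue machine for which the set of words with a recurrent run is
$\Sigma^1_1$-hard, and the set of words without an infinite run is
$\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
By \cite[Corollary 6.2]{Ha86} it is $\Sigma^1_1$-complete whether a
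nondeterministic Turing machine has a computation on the empty tape that visits
its initial state infinitely often. Let $U$ be a nondeterministic universal
machine. It simulates each step of the machine described by its input in
finitely many steps, and halts when the simulated computation does. Let $U$
enter a special state once for each simulated visit to the initial state.

A queue machine simulates $U$ in the usual way. Its queue holds a configuration
of $U$ followed by an end marker, and in one finite pass it reads this
configuration and writes a successor. We let the reading of the end marker be
accepting iff the configuration just read is in the special state. This gives
the first claim. The second follows from the halting problem for deterministic
machines.
\end{proof}

Fix such a machine, and call the members of $Q\cup\Delta$ \emph{control points}.
We use the following atoms.
\begin{itemize}
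\item A \emph{token} $T_c(x,z,b,f,r,p)$ describes the simulation at control
  point $c$. Its arguments are the \emph{ticket} $x$, the \emph{sink} $z$, the
  \emph{brake} $b$, the \emph{front} $f$ and \emph{rear} $r$ of the queue, and a
  \emph{pointer} $p$.
\item A \emph{cell} $E_a(u,v)$ stores the letter $a$ between positions $u$ and
  $v$.
\item A \emph{record} $M(u,v)$ is meant to say that $u$ and $v$ differ. A record
  $M(u,u)$ says that $u$ must no longer be used.
\item A \emph{watch} $W(x,u,v)$ makes the ticket $x$ invalid once $M(u,v)$ is
  present.
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llllll@{}}
\hline
instruction & source & pick & tests & records & outcome\\
\hline
\multicolumn{6}{@{}l}{for $e=(q,?a,q')$, with $b_e:=y$ if $e$ is accepting and
  $b_e:=b$ otherwise:}\\
$\ins{read}_e$ & $q$ & $E_a(u,v)$ & $(u,u),(v,v),(u,f)$ & --
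  & $T_e(y,z,b,v,r,f)$\\
$\ins{drop}_e$ & $e$ & -- & -- & $(p,p)$ & $T_{q'}(y,z,b_e,f,r,p)$\\
\hline
\multicolumn{6}{@{}l}{for $e=(q,!a,q')$ and $a'\in\Gamma$:}\\
$\ins{write}_e$ & $q$ & -- & -- & -- & $T_e(y,z,b,f,y,r),\ E_a(r,y)$\\
$\ins{back}_{e,a'}$ & $e$ & $E_{a'}(u,v)$ & $(u,u),(v,v),(v,p)$ & $(p,r),(r,p)$
  & $T_e(y,z,b,f,r,u)$\\
$\ins{stop}_e$ & $e$ & -- & $(p,f)$ & $(p,r),(r,p)$ & $T_{q'}(y,z,b,f,r,p)$\\
\hline
\end{tabular}
\caption{The instructions. In addition, every instruction tests $(b,b)$.}
\label{tab:ins}
\end{table}

The simulation executes the \emph{instructions} of Table~\ref{tab:ins}. An
instruction may pick a cell and add records, and it may proceed only if none of
its tested pairs is recorded. To read, it advances the front and then discards
the old front. To write, it appends a cell and walks back from the old rear to
the front, recording that each position differs from the new rear.

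Let $\sigma$ be an instruction with source $c$. Let $\bar x_\sigma$ be the list
$x,z,b,f,r,p$, followed by $u,v$ if $\sigma$ picks a cell. Write
$\mathit{Pick}_\sigma$ for that cell, if any, and $O_\sigma(y)$ for the outcome.
With a new predicate $C_\sigma$, whose atoms we call \emph{candidates}, the
instruction gives rise to two rules:
\begin{align*}
\ins{offer}_\sigma:&\quad T_c(x,z,b,f,r,p)\wedge\mathit{Pick}_\sigma\ \to\
  C_\sigma(\bar x_\sigma)\wedge O_\sigma(z)\wedge
  \bigwedge_{\text{tests }(i,j)}W(x,i,j)\wedge
  \bigwedge_{\text{records }(i,j)}M(i,j)\\
\ins{commit}_\sigma:&\quad C_\sigma(\bar x_\sigma)\ \to\
  \exists y,y',y''.\ O_\sigma(y)\wedge W(x,y',y'')\wedge M(y',y'')\,.
\end{align*}
Furthermore, for each control point $c$ there is a rule
\[
\ins{expire}_c:\quad T_c(x,z,b,f,r,p)\ \to\ M(b,b)\,.
\]
These rules form the set $\R$. They are join-free and have at most two body
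atoms.

For a word $\w=a_1\dots a_n$, take distinct elements
$\star,x_0,b_0,v_0,\dots,v_n$. The database $D_\w$ consists of
\begin{itemize}
\item the atom $R(\star,\dots,\star)$ for each predicate $R$ of $\R$,
\item the token $\tau_0:=T_{q_0}(x_0,\star,b_0,v_0,v_n,v_0)$,
\item the cells $E_{a_i}(v_{i-1},v_i)$ for $1\leq i\leq n$, and
\item the records $M(v_i,v_j)$ for all $i\neq j$.
\end{itemize}

\section{Termination Is Undecidable without Joins---Proof}\label{sec:undecidable}

\subsection{From Derivations to Runs}

Call a token \emph{genuine} if its ticket is not $\star$, and a cell
\emph{genuine} if its second argument is not $\star$. An element $x$ is
\emph{spent} in an instance if that instance contains $W(x,d,d')$ and $M(d,d')$
for some $d$ and $d'$. Note that $\star$ is spent in $D_\w$.

\begin{observation}\label{obs:basic}
Let $I$ be the result of a finite derivation from $D_\w$.
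\begin{enumerate}
\item[(a)] The second argument of each token and each candidate in $I$ is
  $\star$. Hence only commit steps add genuine tokens or cells.
\item[(b)] If $C_\sigma(\bar d)\in I$, then $I$ contains the body and the head
  of $\ins{offer}_\sigma$, instantiated by $\bar d$.
\item[(c)] The commit trigger of a candidate in $I$ is active iff the first
  argument of that candidate is not spent.
\end{enumerate}
\end{observation}

\begin{proof}
Claim (a) follows by induction on the derivation. For (b), a candidate was
either added by the corresponding offer or belongs to $D_\w$. In the latter case
all atoms in question have only the argument $\star$, and so lie in $D_\w$. For
(c), by (a) and (b) the instance contains the outcome with $\star$ in place of
$y$. So the trigger is satisfied iff the two remaining head atoms can be
matched, that is, iff $x$ is spent.
\end{proof}

In a derivation from $D_\w$, let $\tau_k$ denote the token added by the
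$k^{\rm th}$ commit step. The next lemma says that the commit steps form a
single thread that respects all tests.

\begin{lemma}\label{lem:thread}
The $(k{+}1)^{\rm st}$ commit step belongs to an instruction $\sigma$ whose
source is the control point of $\tau_k$, and it maps $x,z,b,f,r,p$ to the
arguments of $\tau_k$. Just before this step, the instance contains the cell
picked by $\sigma$ and the records of $\sigma$, and contains $M(d,d')$ for no
pair $(d,d')$ tested by $\sigma$.
\end{lemma}

\begin{proof}
By induction on $k$. By Observation~\ref{obs:basic}(a), the genuine tokens
present before the step are $\tau_0,\dots,\tau_k$. The earlier commit steps have
spent the tickets of $\tau_0,\dots,\tau_{k-1}$, and $\star$ is spent as well. By
(b), the candidate of the step stems from a token that is present, and by (c)
the ticket of this token is not spent. So this token is $\tau_k$. By (b), the
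cell, the records and the watches of $\sigma$ are present. A recorded tested
pair would therefore make the ticket spent.
\end{proof}

\begin{lemma}\label{lem:sound}
If there is an infinite derivation from $D_\w$, then the machine has an infinite
run on $\w$. If there is an infinite fair derivation from $D_\w$, then it has a
recurrent run on $\w$.
\end{lemma}

\begin{proof}
Only commit steps create elements, and every step adds an atom. So an infinite
derivation has infinitely many commit steps.

Say that $\tau_k$ \emph{represents} the configuration $(q,a_{m+1}\dots a_n)$ if
its control point is $q$ and there are letters $a_1,\dots,a_m$ and distinct
elements $v_0,\dots,v_n\neq\star$ such that, when $\tau_k$ has just been added,
\begin{enumerate}
\item[(R1)] the front of $\tau_k$ is $v_m$ and its rear is $v_n$,
\item[(R2)] the genuine cells are exactly the $E_{a_i}(v_{i-1},v_i)$ with
  $1\leq i\leq n$,
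\item[(R3)] $M(v_i,v_i)$ is present for all $i<m$, and
\item[(R4)] $M(v_i,v_j)$ is present for all distinct $i,j\in\{m,\dots,n\}$.
\end{enumerate}
The token $\tau_0$ represents $(q_0,\w)$, with $m=0$. We show that if $\tau_k$
represents a configuration, then a later token represents a successor of it. We
use Lemma~\ref{lem:thread} throughout.

First consider a picked cell that passes the tests $(u,u)$ and $(v,v)$. Since
$M(\star,\star)$ is present, the cell is genuine, say $E_{a_i}(v_{i-1},v_i)$. By
(R3) we have $i>m$.

\emph{Suppose the next instruction is $\ins{read}_e$, with $e=(q,?a,q')$.} Its
test $(u,f)$ concerns the pair $(v_{i-1},v_m)$. By (R4) it is passed only if
$i=m+1$. So $m<n$ and $a=a_{m+1}$, and the new token has front $v_{m+1}$ and
pointer $v_m$. The following instruction must be $\ins{drop}_e$, which records
$(v_m,v_m)$. Hence $\tau_{k+2}$ represents $(q',a_{m+2}\dots a_n)$.

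\emph{Suppose the next instruction is $\ins{write}_e$, with $e=(q,!a,q')$.} Let
$a_{n+1}:=a$, and let $v_{n+1}$ be the null that replaces $y$. The step adds the
cell $E_{a_{n+1}}(v_n,v_{n+1})$, and a token with control point $e$, rear
$v_{n+1}$ and pointer $v_n$. We claim that, as long as the control point is $e$,
\begin{quote}
the pointer is some $v_j$ with $m\leq j\leq n$, and both $M(v_i,v_{n+1})$ and
$M(v_{n+1},v_i)$ are present for all $i$ with $j<i\leq n$.
\end{quote}
This holds initially, with $j=n$. The next instruction is $\ins{stop}_e$ or some
$\ins{back}_{e,a'}$, and either one supplies these two records for $i=j$. Using
(R4), when it is committed, both $M(v_i,v_j)$ and $M(v_j,v_i)$ are present for
all $i\in\{m,\dots,n+1\}$ other than $j$.
\begin{itemize}
\item For $\ins{back}_{e,a'}$, the picked cell is $E_{a_i}(v_{i-1},v_i)$ with
  $m<i\leq n+1$. The test $(v,p)$ forces $i=j$. So $j>m$, the pointer becomes
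  $v_{j-1}$, and the claim is preserved.
\item For $\ins{stop}_e$, the test $(p,f)$ forces $j=m$. So (R4) now holds with
  $n+1$ in place of $n$, and the new token represents
  $(q',a_{m+1}\dots a_{n+1})$.
\end{itemize}
The first case decreases $j$, so eventually the second applies.

We thus obtain an infinite run on $\w$. Suppose it is not recurrent. Then from
some point onwards all $\tau_k$ have the same brake $d$. If the derivation is
fair, an expire rule ensures that $M(d,d)$ is eventually present. As every
instruction tests $(b,b)$, no further commit step is possible, a contradiction.
\end{proof}

\subsection{From Runs to Fair Derivations}

\begin{lemma}\label{lem:complete}
If the machine has an infinite run on $\w$, then there is an infinite derivation
from $D_\w$. If it has a recurrent run, then there is an infinite
$\{\star\}$-local derivation from $D_\w$.
\end{lemma}

\begin{proof}
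We follow the run, maintaining a token that represents its current
configuration, with $m$, $n$ and the $v_i$ as in the previous proof. To
\emph{execute} an instruction means to fire its offer on the latest genuine
token, and then its commit on the resulting candidate.
\begin{itemize}
\item For a reading transition $e$, execute $\ins{read}_e$ with the cell
  $E_{a_{m+1}}(v_m,v_{m+1})$, and then $\ins{drop}_e$.
\item For a writing transition $e$, execute $\ins{write}_e$. Then execute
  $\ins{back}_{e,a_j}$ with the cell $E_{a_j}(v_{j-1},v_j)$, for
  $j=n,n-1,\dots,m+1$. Then execute $\ins{stop}_e$.
\end{itemize}
No other steps are taken. All these triggers are loaded. Each offer is active,
as it adds the first candidate with the current ticket.

By Observation~\ref{obs:basic}(c), a commit is active if the current ticket is
not spent. The only watches of this ticket are those of the preceding offer. By
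our choice of cells, each of them concerns a pair $(d,d)$, where $d$ is the
current brake or, unless the instruction is a \ins{drop}, some $v_i$ with
$i\geq m$. Now records of the form $M(d,d)$ exist only for $d=\star$ and for the
positions discarded by \ins{drop} instructions. Indeed, \ins{back} and
\ins{stop} record pairs of distinct positions, and commits record pairs of
distinct nulls. A brake is $b_0$ or a null created by a \ins{drop}, so it is
neither $\star$ nor a position. Hence the ticket is not spent, and we have an
infinite derivation.

The two steps that execute an instruction use only $\star$, the current ticket,
the current brake, and positions $v_i$ with $i\geq m-1$. The ticket is replaced
by a new null at each commit. In a recurrent run the brake is replaced by a new
null infinitely often, and $m$ tends to infinity. Then each element other than
$\star$ is used only finitely often.
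\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\{\star\}$-query holds in $D_\w$, by mapping all its variables to
$\star$. So $D_\w$ is $\{\star\}$-saturated. If the machine has a recurrent run
on $\w$, then Lemma~\ref{lem:complete} and Theorem~\ref{thm:fair} yield an
infinite fair derivation from $D_\w$. Lemma~\ref{lem:sound} gives the converse.
By the same two lemmas, there is an infinite derivation from $D_\w$ iff the
machine has an infinite run on $\w$. As $D_\w$ is computable from $\w$, both
lower bounds follow from Lemma~\ref{lem:machine}.

Being an infinite fair derivation is an arithmetical property of a sequence of
steps, so termination is in $\Pi^1_1$. A finite instance has only finitely many
active triggers. So, by K\"onig's lemma, there is no infinite derivation from a
database iff the lengths of the derivations from it are bounded. The latter
property is in $\Sigma^0_1$.
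\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Membership in $\Pi^1_1$ follows as above. Given $\w$, extend $\R$ by the
join-free rule $S(x)\to\exists\bar y.\,\psi_\w$. Here $S$ is a new predicate,
and $\psi_\w$ is $D_\w$ with its elements turned into variables $\bar y$, all
different from $x$. Now $S$ is the only source predicate.

From the empty database nothing can be derived. From any other database over
$S$, the first step must fire the new rule. This adds a copy of $D_\w$ and
satisfies all triggers of the new rule for good. The remaining steps form a
derivation of $\R$ from that copy, which is fair iff the whole derivation is.
So the extended rule set terminates on all databases over $S$ iff $\R$
terminates on $D_\w$.
\end{proof}

\section{Termination Is Decidable for Single Heads---Proof}\label{sec:single}

Fix a sticky set of single-head rules, whose predicates have arity at most
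$\kappa$, and a database $D$ over these predicates. We identify the output of a
step with its only atom. By the Fairness Theorem of \cite{GMP20}, if single-head
rules have an infinite derivation from $D$, then they have an infinite fair one.
So termination on $D$ is the absence of infinite derivations, which is
semi-decidable, as we just saw. It suffices to show that infinite derivations
have finite certificates.

\subsection{Certificates}

A \emph{pointed atom} is a pair $(\alpha,n)$, where $n$ is an element of the
atom $\alpha$. For a finite set $K$ of elements, two objects are
\emph{$K$-isomorphic} if a permutation of the elements that fixes $K$ pointwise
carries one to the other.

\begin{definition}
A \emph{$K$-window} consists of
\begin{itemize}
\item a pointed atom $(\alpha,n)$ with $n\notin K$, its \emph{start},
\item a finite set $L$ of atoms, its \emph{legs}, that shares only elements of
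  $K$ with $\alpha$, and
\item a nonempty finite derivation from $\{\alpha\}\cup L$, all of whose
  triggers use $n$ and all of whose nulls lie outside $K$.
\end{itemize}
Its last step must create a designated null $n'$. With $\alpha'$ the output of
that step, $(\alpha',n')$ is the \emph{end} of the window.
\end{definition}

\begin{definition}
A \emph{certificate} consists of a finite derivation from $D$, with result $J$,
whose last step has output $\alpha$ and creates a null $n$; a set $K$ of
elements of $J$; and a finite set of $K$-windows, such that
\begin{enumerate}
\item[(C1)] $(\alpha,n)$, as well as the end of each window, is $K$-isomorphic
  to the start of some window;
\item[(C2)] for each window, $J$ has subsets $L_0,\dots,L_\kappa$ that are
  $K$-isomorphic to its legs and pairwise share only elements of $K$.
\end{enumerate}
\end{definition}

Whether a finite object is a certificate is clearly decidable.

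\begin{lemma}\label{lem:cert1}
If there is a certificate, then there is an infinite derivation from $D$.
\end{lemma}

\begin{proof}
We extend the derivation of the certificate, maintaining the following
invariant. The current instance contains a pointed atom $(\beta,n)$ that is
$K$-isomorphic to the start of a window, and $n$ occurs in no other atom.
Initially this holds by (C1).

As $\beta$ has at most $\kappa$ elements, one of the sets $L_i$ of this window
shares only elements of $K$ with $\beta$. Then $\{\beta\}\cup L_i$ is
$K$-isomorphic to the database of the window, and we replay its derivation with
new nulls. Each replayed trigger uses $n$, so an atom satisfying it would
contain $n$. Such an atom would be $\beta$ or an earlier output of the replay.
This is impossible, as the corresponding trigger is active in the window. By
(C1), the last output re-establishes the invariant.
\end{proof}

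\subsection{Extracting a Certificate}

A \emph{template} is an atom whose arguments are variables or elements.

\begin{lemma}\label{lem:templates}
For each instance $I$ over our predicates and each finite set $H$ of elements,
there is a finite set of templates such that
\begin{enumerate}
\item[(T1)] each atom of $I$ arises from a template by substituting elements
  outside $H$ for its variables;
\item[(T2)] for each template and each finite set $F$, some injective
  substitution of elements outside $F$ for its variables yields an atom of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with all templates over $H$ and $\kappa$ fixed variables; these satisfy
(T1). Suppose a template violates (T2), for some $F$. Replace it by all
templates obtained from it by identifying two variables, or by substituting an
element of $F\setminus H$ for one variable. This preserves (T1). Each template
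is replaced by finitely many, possibly none, with fewer variables. So the
process terminates.
\end{proof}

\begin{lemma}\label{lem:cert2}
If there is an infinite derivation $\delta$ from $D$, then there is a
certificate.
\end{lemma}

\begin{proof}
\emph{A chain.} Give the elements of $D$ depth $0$. Give a null depth $1$ plus
the largest depth of an element used by the step creating it, where
$\max\emptyset=0$. A rule is fired at most once for each assignment to its
frontier. So there are finitely many elements of each depth, whereas $I_\delta$
has infinitely many elements. By K\"onig's lemma there are nulls
$n_1,n_2,\dots$ such that the step creating $n_{j+1}$ uses $n_j$.

In that step, select an occurrence in the body of a frontier variable with value
$n_j$. It determines an occurrence of $n_j$ in an earlier atom. Unless $n_j$ was
created with that atom, this occurrence stems from a frontier variable of the
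step that added the atom, and we repeat the selection there. Eventually we reach
the atom with which $n_j$ was created.

Concatenating these traces gives outputs $\alpha_1,\alpha_2,\dots$ of $\delta$,
in order of appearance, and indices $1=i_1<i_2<\cdots$ such that $n_j$ is
created with $\alpha_{i_j}$. For $i>1$, the trigger $\pi_i$ that yields
$\alpha_i$ maps a selected body atom onto $\alpha_{i-1}$. For
$i_j<i\leq i_{j+1}$, the traced occurrence of $n_j$ is passed on through this
body atom.

\emph{Joins.} Let $H$ be the set of values that the $\pi_i$ assign to variables
occurring more than once in their bodies. Such a variable is not marked. By
Definition~\ref{df:sticky}, the value of an unmarked variable of $\pi_i$ occurs
in $\alpha_i$, and is again the value of an unmarked variable of $\pi_{i+1}$.
So each element of $H$ occurs in all but finitely many $\alpha_i$, and
$|H|\leq\kappa$.

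Apply Lemma~\ref{lem:templates} to $I_\delta$ and $H$. Let $K$ consist of $H$
and the elements in the templates. By (T2), all elements of $K$ occur in
$I_\delta$. There are finitely many pointed atoms up to $K$-isomorphism. So we
can choose $j_0$ such that all elements of $K$ are present before
$\alpha_{i_{j_0}}$ is added, and $(\alpha_{i_j},n_j)$ is $K$-isomorphic to
$(\alpha_{i_{j_0}},n_{j_0})$ for infinitely many $j$.

\emph{Generic legs.} Put $\alpha'_{i_{j_0}}:=\alpha_{i_{j_0}}$. For $i>i_{j_0}$,
define a trigger $\pi'_i$, with the same rule as $\pi_i$, as follows. It maps
the selected body atom onto $\alpha'_{i-1}$. For each other body atom, take a
template from which its image under $\pi_i$ arises as in (T1). Replace the
variables of this template by elements not used anywhere else, and let $\pi'_i$
map the body atom onto the resulting \emph{leg}. Let $\alpha'_i$ be the output
of $\pi'_i$, with the same nulls as $\alpha_i$.

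By induction and (T1), wherever $\alpha_{i-1}$ or another body atom of $\pi_i$
has an element of $H$, its counterpart has the same element. So all occurrences
of a repeated variable receive the same value, and $\pi'_i$ is well defined. Let
$\theta$ map each new element to the element it stands for, and fix all others.
Then $\theta$ carries $\pi'_i$ to $\pi_i$ and $\alpha'_i$ to $\alpha_i$.

For $j\geq j_0$, the steps with $i_j<i\leq i_{j+1}$ and their legs form a
$K$-window $W_j$, with start $(\alpha'_{i_j},n_j)$ and end
$(\alpha'_{i_{j+1}},n_{j+1})$. Indeed, each of these triggers uses $n_j$,
through the traced occurrence, and the legs share only elements of $K$ with the
start. No leg satisfies $\pi'_i$, because no leg contains $n_j$. Nor does an
atom $\alpha'_l$ with $l<i$, because then, applying $\theta$, the atom
$\alpha_l$ would satisfy $\pi_i$.

\emph{The certificate.} For some $j_1\geq j_0$, the end of $W_{j_1}$ is
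$K$-isomorphic to the start of one of $W_{j_0},\dots,W_{j_1}$. We take these
windows. Applying (T2) repeatedly, each time avoiding $K$ and all elements
chosen before, we find in $I_\delta$ the finitely many copies of legs required
by (C2). Choose $j\geq j_0$ such that these copies are present before
$\alpha_{i_j}$ is added, and $(\alpha_{i_j},n_j)$ is $K$-isomorphic to the start
of $W_{j_0}$. The prefix of $\delta$ that ends with $\alpha_{i_j}$ completes the
certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Search in parallel for a bound on the lengths of the derivations from $D$, and
for a certificate. By K\"onig's lemma and Lemmas~\ref{lem:cert1}
and~\ref{lem:cert2}, exactly one of the searches succeeds. By the Fairness
Theorem, the rules terminate on $D$ iff the first one does.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For sticky rules and a given database, termination of the restricted chase is
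decidable if heads are single atoms, and $\Pi^1_1$-complete otherwise. The
hardness needs no joins in the bodies, since the satisfaction test for heads
provides enough of them.

In \cite{GH15} embellishment serves to show that certain systems cannot be
built. Here it shows that a construction works. Theorem~\ref{thm:fair} let us
verify the intended steps of a simulation and disregard all other steps that
fairness demands. As it places no restriction on the rules, it may be of use for
other classes too.

Termination on all databases over the full schema remains open for sticky rules
with several head atoms. Lemma~\ref{lem:thread} relies on the database having
only one genuine token. With two of them, one simulation can pick the cells of
the other. Against these it has no records, so its tests no longer guarantee
correct picks. A proof of undecidability would have to withstand such
interference, whereas a decision procedure, by Theorem~\ref{thm:source}, would
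have to exploit the freedom to populate every predicate.

\end{document}
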